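\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Gv}{\check{G}}
\newcommand{\Pv}{\check{P}}
\newcommand{\Mv}{\check{M}}
\newcommand{\Tv}{\check{T}}
\newcommand{\gv}{\check{\mathfrak{g}}}
\newcommand{\nv}{\check{\mathfrak{n}}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Sph}{\mathsf{Sph}}
\newcommand{\Wl}{\mathsf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\text{--}\mathsf{mod}}
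\newcommand{\mf}{\text{--}\mathsf{mod}^{\mathrm{fact}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\oblv}{oblv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of factorizable derived Satake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campbell and Raskin identified the spherical and semi-infinite categories of D-modules on the Beilinson-Drinfeld Grassmannian with categories of factorization modules for the dual group. We give a shorter proof, for every parabolic. The main step is to compute the degree of a line bundle on $\mathbb{P}^1$. The rest is a bar complex estimate, parity vanishing, and a rank count. No form of derived Satake at a point is used.
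\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{What is proved here?}

Let $P$ be a parabolic subgroup of a reductive group $G$. Developing an idea of Gaitsgory and Lurie, Campbell and Raskin \cite{CR} constructed a functor of factorization categories
\[
\Sat_{G,P} : \Sph_{G,P} \longrightarrow \Sph^{\mathrm{spec}}_{\Gv,\Pv}.
\]
The source consists of D-modules on the Beilinson-Drinfeld Grassmannian, and the target consists of factorization modules attached to the dual group. We give a new proof of their main result, which is \cite[Theorem 6.6.1]{CR} for $P=G$ and \cite[Theorem 6.12.3]{CR} in general.

\begin{theorem}\label{t:main}
The functor $\Sat_{G,P}$ is an equivalence.
\end{theorem}

\subsection{Earlier work}

At a single point, equivalences of this shape are due to Bezrukavnikov-Finkelberg \cite{BF} for $P=G$ and to Arkhipov-Bezrukavnikov-Ginzburg \cite{ABG} for $P=B$; see \cite{CD} for other parabolics. The factorizable theorem is used in \cite{GLC2}, and a variant of it is established in \cite{GLC3}.

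The proof in \cite{CR} has the following ingredients.
\begin{itemize}
\item The geometric Ext algebra is taken from \cite[Theorem 7.6.1]{ABG}.
\item The spectral Ext algebra is computed using deformations of local systems over Ran space and the full faithfulness theorem \cite[Theorem 9.13.1]{R3}. A separate local acyclicity theorem controls it in families.
\item The case $P=G$ is reduced to a torus by means of $\Sat_{G,B}$. The torus is treated by a factorizable form of local geometric class field theory.
\item The parabolic case uses the theory of temperedness and the main theorem of \cite{R3}, which rests on the Arkhipov-Bezrukavnikov equivalence.
\end{itemize}
We use none of these.

\subsection{The method}

Take $P=G$ and work at a point $x$. A bar complex estimate shows that the spectral Ext algebra is $\Sym(\gv[-2])$, and the same estimate gives local acyclicity. This algebra is generated in degree $2$. So the Satake transform is surjective on Ext groups once it is surjective on $\Ext^2$.

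Chern classes of line bundles on the Hecke stack provide elements of $\Ext^2$. To see that the transform does not kill them, we let a second point move along $\mathbb{P}^1$ and pass through $x$. The class then becomes the degree of a line bundle on $\mathbb{P}^1$. Finally, the geometric Ext groups are free over $H^\bullet(BG)$, of the same rank as the spectral ones. A surjection between them is therefore bijective.

For a proper parabolic, Serre's theorem on $\Gv/\Pv$ gives surjectivity after a sufficiently ample twist. The same rank count gives bijectivity, and an induction removes the twist.

Several of these ideas have antecedents. The role of the Chern class of the determinant bundle in geometric Satake was discovered by Ginzburg \cite{Gi}; see \cite{YZ} for its equivariant form. Freeness over $H^\bullet(BG)$ and comparison over the regular semisimple locus appear in \cite{Gi,ABG,BF,GR}, and ample twists appear in \cite{ABG}. Taking derived Satake as known, Chen-Wang \cite{CW} interpret the degree $2$ generator as an Atiyah class. Proposition \ref{p:ext} is a chiral analogue of the higher Hochschild-Kostant-Rosenberg theorem \cite{Pi}. Lemma \ref{l:heart}, and the plan of comparing two monads stratum by stratum, come from \cite{CR}.

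\subsection{What is taken as given}

We do not repeat the construction of the categories and the functor in Theorem \ref{t:main}. Section \ref{s:setup} lists the features of that construction which we use. For $P \neq G$, the very definition of the functor requires identifying the image of the unit object. Campbell and Raskin obtain this identification from \cite{R2,R3} for $P=B$ and from \cite{FH} in general, and we inherit that dependence. We use none of their results on coherence, local acyclicity, or t-exactness of the transform. The other inputs are stated where they are needed.

\subsection{Notation and conventions}

The ground field $k$ is algebraically closed of characteristic zero, and $X$ is a smooth connected curve. We fix $T \subset B \subset P = MN_P$, with opposite unipotent subgroups $N^-$ and $N_P^-$, and Weyl groups $\Wl_M \subset \Wl$. We write $\nv$ for the nilradical of the Lie algebra of $\Pv$. Representations of $\Mv$ are also regarded as representations of $\Pv$.

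The letter $S$ denotes either $X^I$ or a point $x \in X(k)$. The \emph{strata} of $X^I$ are those of the diagonal stratification. We write $\Hom$ for the mapping complex, $\Ext^\bullet$ for its cohomology, and $u^R$ for the right adjoint of $u$. As in \cite{CR}, the twist by $\rho(\Omega^1_X)$ is suppressed.

\section{The Satake transform}\label{s:setup}

Here we recall the definitions, following \cite{CR}, and restate Theorem \ref{t:main} in a form that does not mention renormalization.

\subsection{Representations}\label{ss:rep}

Let $Q$ be an affine algebraic group. We use the following facts from \cite[\S 6]{R2} about the factorization category $\Rep(Q)$. The forgetful functor $\Rep(Q)_S \to \DD(S)$ is conservative and t-exact, and it takes $\otimes$ to $\otimes^!$. Each finite-dimensional representation $V$ of $Q^I$ gives a dualizable object $\Loc(V)$. These objects generate $\Rep(Q)_S$ as a $\DD(S)$-module. Restriction along a homomorphism has a continuous $\DD(S)$-linear right adjoint, compatible with factorization.

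Let $\Gamma \subset X \times S$ be the incidence divisor and $p : \Gamma \to S$ the projection. A representation $E$ of $Q$, placed at the point of $X$, defines an object over $\Gamma$. Let $E^\oplus \in \Rep(Q)_S$ be its direct image. Its fiber at a finite set is a sum of copies of $E$, one for each point. On underlying D-modules we have $E^\oplus \otimes W = E \otimes p_*p^!W$. Since $p$ is finite, the functor $E^\oplus \otimes (-)$ is left t-exact.

\subsection{The geometric side}

Put $Y = \fL^+G \backslash \fL G$ and $\cH_G = Y/\fL^+G$. Geometric Satake gives a monoidal factorization functor $\sigma_G : \Rep(\Gv) \to \DD(\cH_G)$. Over each $S$ it is t-exact and an equivalence on hearts \cite[\S 6]{R2}. At a point we write $\IC_V = \sigma_G(V)$.

Let $\cC = \DD(Y)_{\fL N_P \fL^+M}$ be the category of coinvariants, and let $\pr : \DD(Y)^{\fL^+M} \to \cC$ be the projection. Then $\cC$ is a $(\DD(\cH_G),\DD(\cH_M))$-bimodule, and its unit $\one$ is the image of the delta sheaf. The action of $\DD(\cH_M)$ is normalized by a shift on each connected component. The value of this shift will not matter.

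The functor $\cF \mapsto \one \star \cF$ from $\DD(\cH_M)$ to $\cC$ has a right adjoint $\fr$ which is continuous, conservative, $\DD(S)$-linear, and compatible with factorization. This adjunction is dual to the usual one between $!$-extension and $!$-restriction for semi-infinite orbits \cite{Ga,GLC3}. By definition, $c \in \cC_S$ is coconnective if and only if $\fr(c)$ is. We put
\[
e(W) = \one \star \sigma_M(W), \qquad W \in \Rep(\Mv)_S.
\]

\subsection{The spectral side}

For a subgroup $Q \subset \Gv$, put
\[
\cA(Q) = \cO_{\Gv}\mf(\Rep(\Gv \times Q)),
\]
with the t-structure that makes the forgetful functor t-exact. Commutative modules give a t-exact functor
\[
\iota : \Rep(Q) = \cO_{\Gv}\md(\Rep(\Gv \times Q)) \longrightarrow \cA(Q).
\]

Chiral induction for the Lie-$*$ algebra $\nv \otimes k_X$ turns $\cO_{\Gv}$ into a factorization algebra $\Upsilon(\nv,\cO_{\Gv})$ in $\Rep(\Gv \times \Mv)$. Let $\cD$ be the category of its factorization modules on which $\nv$ acts integrably. It comes with adjoint factorization functors
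\[
\ind : \cA(\Pv) \rightleftarrows \cD : \oblv.
\]
By definition, $d \in \cD_S$ is coconnective if and only if $\oblv(d)$ is. We put
\[
\mathsf{T} = \oblv \circ \ind, \qquad e' = \ind \circ \, \iota : \Rep(\Pv) \longrightarrow \cD.
\]
The chiral PBW theorem (\cite[\S 6.5]{FG}, \cite[\S 7]{R2}) says that the sheaf underlying $\mathsf{T}(N)$ has a finite filtration, beginning with $N$, whose graded pieces are
\begin{equation}\label{e:pbw}
\Sym^r(\nv^\oplus[-1]) \otimes N, \qquad r \geq 0.
\end{equation}

All of these t-structures are detected by continuous conservative functors to D-modules. They are therefore right complete and compatible with filtered colimits.

\subsection{The functor}\label{ss:functor}

For $P=G$ we have $\cC = \DD(\cH_G)$ and $\cD = \cA(\Gv)$. The category $\DD(\cH_G)$ acts on the Whittaker category $\DD(\Gr_G)^{\fL N^-,\psi} \simeq \Rep(\Gv)$. Taking kernels of the resulting endofunctors gives a monoidal factorization functor
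\[
F_G : \DD(\cH_G) \longrightarrow \cA(\Gv), \qquad F_G \circ \sigma_G = \iota.
\]
Explicitly, let $\cF \in \DD(\cH_{G,x})$. The value of the factorization module $F_G(\cF)$ on the family $\{x,y\}$, $y \in X$, is the kernel of convolution with $\cF$ at $x$, acting on the Whittaker category over that family.

For general $P$, the construction gives a unital factorization functor $F : \cC \to \cD$ which is a map of bimodules. We use only its $\Rep(\Mv)$-linearity and the resulting identities
\[
F(\cF \star \one) = \ind(\res F_G(\cF)), \qquad F \circ e = e',
\]
where $\res : \cA(\Gv) \to \cA(\Pv)$ is restriction.

\begin{theorem}\label{t:plus}
For every finite set $I$, the functor $F$ restricts to a t-exact equivalence $\cC_{X^I}^+ \to \cD_{X^I}^+$ between the subcategories of bounded below objects.
\end{theorem}

This implies Theorem \ref{t:main}. Indeed, over $X^I$ the categories $\Sph_{G,P}$ and $\Sph^{\mathrm{spec}}_{\Gv,\Pv}$ are by definition the ind-completions of the categories of coherent objects in $\cC_{X^I}$ and $\cD_{X^I}$, and $\Sat_{G,P}$ is the ind-extension of $F$. An object is coherent if it is bounded below and its truncations $\tau^{\geq n}$ are compact among objects of degree $\geq n$. This condition refers only to bounded below objects and their t-structure.

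\section{Extensions between factorization modules}\label{s:spec}

This section computes Ext groups on the spectral side. It makes no reference to the Grassmannian.

\subsection{The heart}

\begin{lemma}\label{l:heart}
Every object in the heart of $\cA(Q)_S$ has the form $\iota(W)$ with $W \in \Rep(Q)_S^\heartsuit$.
\end{lemma}

\begin{proof}
Regard such an object $N$ as a chiral module over $\cO_{\Gv} \otimes \omega_X[-1]$. Its Lie-$*$ action is a map from $(\cO_{\Gv} \otimes \omega_X[-1]) \boxtimes N$ to the sheaf $p^!N$ on $\Gamma$. By adjunction along $X \times S \to S$, the underlying map of D-modules is a map $\cO_{\Gv} \otimes N \to p_*p^!N[-1]$. This vanishes because $p_*p^!N$ is coconnective. A chiral module with zero Lie-$*$ action is a commutative module (cf.\ \cite[\S 3.3]{BD}).
\end{proof}

\subsection{Extensions in families}

Let $A_1 = \cO_{\Gv}$, with $Q$ acting by conjugation and with the augmentation $\epsilon$ given by evaluation at $1$. Since $\Gv$ is reductive, we may choose a $\Gv$-equivariant splitting $\gv^* \to \ker \epsilon$ of the cotangent space. This gives a map of augmented algebras
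\[
A_0 := \Sym(\gv^*) \longrightarrow A_1
\]
which is \'etale at $1$.

\begin{proposition}\label{p:ext}
For $V \in \Rep(Q)_S$ and $W \in \Rep(Q)_S^+$ there is a natural isomorphism
\[
\Hom(\iota V,\iota W) \simeq \Hom(V, \Sym(\gv^\oplus[-2]) \otimes W),
\]
compatible with the action of $\DD(S)$ and with factorization.
\end{proposition}

\begin{proof}
We may assume that $V$ is connective and that $W$ is coconnective.

\emph{Step 1: Frobenius reciprocity.} For an augmented commutative algebra $A$ in $\Rep(Q)^{\leq 0}$, put
\[
h(A) = \Hom_{A\mf(\Rep(Q))_S}(A \otimes V, W).
\]
Here $A \otimes V$ is the free commutative module, and $A$ acts on $W$ through the augmentation. The adjunction between restriction and coinduction along the diagonal $Q \to \Gv \times Q$ lifts to factorization modules. The object $\iota W$ is coinduced from $W$, and $\iota V$ restricts to $A_1 \otimes V$. Hence $\Hom(\iota V,\iota W) = h(A_1)$.

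\emph{Step 2: a formula for $h$.} Let $\Ran_S$ be the space of finite subsets of $X$ containing the marked points, and put $\cM = \Rep(Q)_{\Ran_S}$. It contains $\Rep(Q)_S$ as the full subcategory of objects supported on $S$. Union of subsets defines a commutative convolution product $*$ on $\Rep(Q)_{\Ran}$, to which we adjoin a unit $1$, and an action $*$ on $\cM$. For $E \in \Rep(Q)$, let $E_X$ be the direct image of $E \otimes \omega_X$ along $X \to \Ran$.

Let $J_A$ be the non-unital factorization algebra attached to the augmentation ideal of $A$. The functor $A \mapsto 1 \oplus J_A$, with values in augmented commutative $*$-algebras, preserves colimits and sends $\Sym(E)$ to $\Sym^*(E_X)$. This is because it is defined by the left adjoint to $!$-restriction along $X \to \Ran$ (\cite[\S 7]{R1}, \cite[Appendices B--C]{GLC2}).

Factorization $A$-modules are the same as chiral modules over the augmentation ideal, the factorization module being the Chevalley complex of the chiral module \cite{FG}. In these terms $W$ is a trivial module. A map to a trivial module is a map of sheaves out of the Chevalley complex. For $A \otimes V$ that complex is $(1 \oplus J_A) * V$, so
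\begin{equation}\label{e:h}
h(A) = \Hom_{\cM}((1 \oplus J_A) * V, W).
\end{equation}

If $E$ is finite-dimensional and $\cF \in \cM$, then
\begin{equation}\label{e:shift}
\Hom_{\cM}(E_X * \cF, W) = \Hom_{\cM}(\cF, (E^*)^\oplus[-2] \otimes W).
\end{equation}
To see this, use adjunction for the union map $X \times \Ran_S \to \Ran_S$, under which the preimage of $S$ is $\Gamma$. Then dualize $E$, and use adjunction for the projection to $\Ran_S$. That projection is smooth of relative dimension one, which accounts for the shift.

Formulas \eqref{e:h} and \eqref{e:shift} give
\[
h(A_0) = \prod_{r \geq 0} \Hom(V, \Sym^r(\gv^\oplus[-2]) \otimes W).
\]
The object $\Sym^r(\gv^\oplus[-2]) \otimes W$ lies in degrees $\geq 2r$, so the product of these objects equals their sum. Thus $h(A_0)$ is the right side of the proposition.

\emph{Step 3: $h(A_1) \to h(A_0)$ is an isomorphism.} Let $\cM_m \subset \cM$ consist of those $\cF$ such that $\Hom(\cF,W')$ lies in degrees $\geq m$ for all $W' \in \Rep(Q)_S^{\geq 0}$. Say that $K \in \Rep(Q)_{\Ran}$ has \emph{order} $\geq n$ if $K * \cM_m \subset \cM_{m+n}$ for all $m$. This property is stable under colimits and extensions. Orders add under $*$, and the shift $[1]$ raises the order by one.

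By \eqref{e:shift}, $E_X$ has order $\geq 2$ for every $E \in \Rep(Q)^\heartsuit$. Each $A_i$ is a geometric realization of free algebras on such representations. Hence $J_i := J_{A_i}$ has order $\geq 2$, and so does the cone $K$ of $J_0 \to J_1$.

The map $k \otimes_{A_0} k \to k \otimes_{A_1} k$ is an isomorphism, by \'etaleness. Since $A \mapsto 1 \oplus J_A$ preserves pushouts, the map between the bar constructions $1 \otimes_{1 \oplus J_i} 1$ is also an isomorphism. Its cone, which is zero, is filtered by the cones of
\[
(J_0[1])^{*r} \longrightarrow (J_1[1])^{*r}, \qquad r \geq 1.
\]
The first of these is $K[1]$. Suppose that $K$ has order $\geq n$. The $r$th cone is an extension of products of $K[1]$ with $r-1$ factors $J_i[1]$, so for $r \geq 2$ it has order $\geq n+4$. As the total is zero, $K[2]$ has order $\geq n+4$. Thus $K$ has order $\geq n+2$.

By induction $K$ has order $\geq n$ for every $n$. Since $V \in \cM_0$, we get $\Hom(K * V,W)=0$, as required. All the comparison maps above are compatible with the action of $\DD(S)$ and with factorization.
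\end{proof}

\subsection{Extensions at a point}\label{ss:point}

For the rest of this section $S=x$.

Let $L$ be a DG Lie algebra in $\Rep(Q)$. Write $k[\eta]$, with $\eta$ in degree $1$, for the de Rham cohomology of the punctured disc. Factorization modules at $x$ over the chiral envelope of $L \otimes k_X$ are the same as modules over $L[\eta] = L \otimes k[\eta]$, and chiral induction is induction from $L$ to $L[\eta]$ (cf.\ \cite[\S 3.7]{BD}, \cite[\S 8]{R3}). Indeed, let $j$ be the inclusion of $X \setminus x$. Then $L[\eta]$-modules are Lie-$*$ modules at $x$ over $j_*j^*(L \otimes k_X)$. This Lie-$*$ algebra has zero $!$-fiber at $x$, so by PBW its chiral induction does not change the underlying object.

For abelian $L = E[1]$, this says that factorization modules over $\Sym(E)$ are modules over $\Sym(E \oplus E[1])$. So $a \in E$ acts by an operator $m_a$ of degree $0$ and an operator $d_a$ of degree $-1$. On a commutative module in the heart, $m_a$ is multiplication by $a$ and $d_a=0$. Put $\Lambda = \Sym(\gv^*[1])$.

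\begin{proposition}\label{p:phi}
There is a functor $\Phi : \cA(Q)_x \to \Lambda\md(\Rep(Q))$, compatible with restriction in $Q$, which sends $\iota V$ to the trivial module $V$ and is fully faithful on bounded objects.
\end{proposition}

\begin{proof}
The identity is an isolated reduced point of the fiber over $0$ of the map $\Gv \to \gv$. Choose a conjugation-invariant function $f$ with $f(1)=1$ which vanishes on the rest of that fiber. Restrict $N \in \cA(Q)_x$ to the diagonal $Q$, and regard it as a factorization module over $A_0[f] = \Sym(\gv^* \oplus kf)$. It becomes a module over $A_0[f] \otimes \Lambda$. Define
\[
\Phi(N) = k[f^{\pm 1}] \otimes_{A_0[f]} N.
\]
By the choice of $f$ we have $\Phi(\iota V) = V$ for $V$ in the heart. The natural map of $\Lambda$-modules $N \to \Phi(N)$ is then $\epsilon \otimes \id : \cO_{\Gv} \otimes V \to V$.

Let $V$ and $W$ lie in the heart. The proof of Proposition \ref{p:ext} gives an isomorphism
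\[
\Hom(\iota V,\iota W) \xrightarrow{\ \sim\ } h(A_0) = \Hom_{A_0 \otimes \Lambda}(A_0 \otimes V,W) = \Hom_\Lambda(V,W).
\]
It sends $\phi$ to the composite
\[
V \xrightarrow{1 \otimes \id} \cO_{\Gv} \otimes V \xrightarrow{\ \phi\ } \cO_{\Gv} \otimes W \xrightarrow{\epsilon \otimes \id} W.
\]
By naturality of $N \to \Phi(N)$, this composite is $\Phi(\phi)$. We conclude by Lemma \ref{l:heart}.
\end{proof}

In particular, for finite-dimensional representations of $Q=\Gv$,
\begin{equation}\label{e:sym}
\Ext^\bullet(\iota V,\iota W) = \Hom_{\Gv}(V, \Sym(\gv[-2]) \otimes W),
\end{equation}
and composition is given by multiplication in the symmetric algebra.

\subsection{The parabolic case}

\begin{proposition}\label{p:par}
For each finite-dimensional representation $W$ of $\Pv$ there is an object $\cB(W) \in \Rep(\Pv)^{\geq 0}$ with
\[
\Hom(e'V,e'W) = \Hom_{\Pv}(V,\cB(W)).
\]
The map $\Sym(\gv[-2]) \otimes W \to \cB(W)$ induced by $\ind$ identifies $H^\bullet\cB(W)$ with the quotient $\Sym((\gv/\nv)[-2]) \otimes W$.
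\end{proposition}

\begin{proof}
Put $N = \mathsf{T}(\iota W)$, a bounded object. By adjunction and Proposition \ref{p:phi}, we may take $\cB(W) = \underline{\Hom}_\Lambda(k,\Phi N)$.

By \S\ref{ss:point}, we have $H^\bullet(N) = \wedge^\bullet\nv \otimes \cO_{\Gv} \otimes W$, generated from $H^0$ by the operators $\xi\eta$ with $\xi \in \nv$. The map $\cO_{\Gv} \to \Upsilon(\nv,\cO_{\Gv})$ is a map of Lie-$*$ $\nv$-modules. Hence the Lie-$*$ bracket of $\xi$ with $a \in \cO_{\Gv}$ is the derivative $\xi a$. On $H^\bullet(N)$ this gives
\[
[\xi\eta,d_a] = \pm m_{\xi a}, \qquad [\xi\eta,m_a]=0.
\]
Also, $d_a$ kills $H^0(N)$ for degree reasons.

By Lemma \ref{l:heart}, $H^\bullet(\Phi N) = \wedge^\bullet \nv \otimes W$ is the fiber of $H^\bullet(N)$ at $1 \in \Gv$. For $a \in \gv^*$ we have $(\xi a)(1) = \pm\langle a,\xi\rangle$. So $d_a$ acts on this fiber, up to sign, by contraction with $a$.

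The truncation filtration of $\Phi N$ gives a spectral sequence converging to $H^\bullet\cB(W)$, with initial page $\Sym(\gv) \otimes \wedge^\bullet\nv \otimes W$. Its differential is given by the action of $\Lambda$, so it is the Koszul differential of the inclusion $\nv \subset \gv$. The cohomology of this differential is $\Sym(\gv/\nv) \otimes W$, concentrated in the row $\wedge^0$.
\end{proof}

\section{Full faithfulness at a point for $P=G$}\label{s:G}

In this section and the next, we work at a point $x$, and all representations are finite-dimensional. Our goal here is the following.

\subsection{Statement}

\begin{proposition}\label{p:G}
The map $F_G : \Hom(\IC_V,\IC_W) \to \Hom(\iota V,\iota W)$ is an isomorphism for all representations $V$ and $W$ of $\Gv$.
\end{proposition}

The proof needs two lemmas. The first is stated for a general parabolic, since we will use it again.

\subsection{A rank count}

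Let $i : \fL^+M\backslash\fL M \to Y$ be the inclusion, and put $R = H^\bullet(BG)$. For irreducible representations $V$ of $\Gv$ and $W$ of $\Mv$, consider the graded vector spaces
\[
\mathsf{E} = \Ext^\bullet_{\DD(\cH_M)}(i^*\IC_V,\IC^M_W), \qquad
\mathsf{E}' = \bigl(V^* \otimes \Sym((\gv/\nv)[-2]) \otimes W\bigr)^{\Pv}.
\]
In the second formula the invariants are underived. The algebra $R$ acts on $\IC_V$ by equivariance, and hence on $\mathsf{E}$.

\begin{lemma}\label{l:rank}
Every homogeneous surjection $\mathsf{E} \to \mathsf{E}'$ whose kernel is an $R$-submodule is bijective.
\end{lemma}

\begin{proof}
Put $n = |\Wl/\Wl_M| \cdot \dim\Hom_{\Tv}(V,W)$.

We first show that $\mathsf{E}$ is free of rank $n$ over $R$. By \cite{Lu}, the stalks of $\IC_V$ lie in degrees of one fixed parity, and the stalk at $t^\nu$ has the same dimension as the weight space $V_\nu$. By duality the same holds for the costalks of $\IC^M_W$.

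Filter by the $\fL^+M$-orbits. The stabilizer of $t^\nu$ is connected, and its reductive quotient is the centralizer $M_\nu$ of $\nu$ in $M$. The orbit of $t^\nu$ therefore contributes a free $H^\bullet(BM_\nu)$-module of rank $\dim V_\nu \dim W_\nu$. All these contributions have the same parity, so $\mathsf{E}$ is an iterated extension of them. Now $H^\bullet(BM_\nu)$ is free over $R$ of rank $|\Wl/\Wl_M| \cdot |\Wl_M\nu|$. Summing over the orbits gives $n$.

Next, $\mathsf{E}'$ is the space of $\Gv$-equivariant maps between two vector bundles on
\[
\widetilde{\mathfrak{g}} = \Gv \times^{\Pv} \nv^\perp,
\]
which is proper over $\gv^*$. So it is finitely generated over $R' = \Sym(\gv[-2])^{\Gv}$. Over the regular semisimple locus, the stack $\widetilde{\mathfrak{g}}/\Gv$ is $\check{\mathfrak{t}}^{*,\mathrm{rs}}/N_{\Mv}(\Tv)$. There $\mathsf{E}'$ becomes
\[
\bigl(\cO(\check{\mathfrak{t}}^{*,\mathrm{rs}}) \otimes \Hom_{\Tv}(V,W)\bigr)^{\Wl_M}.
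\]
Hence $\mathsf{E}'$ has rank $n$ over $R'$.

Both $R$ and $R'$ are isomorphic to $\Sym(\mathfrak{t}^*[-2])^{\Wl}$. The rank of a finitely generated graded module is the value at $1$ of its Hilbert series divided by that of the ring. So if $\mathsf{E}'$ is a graded quotient of $\mathsf{E}$ by an $R$-submodule, that submodule has rank zero. A submodule of rank zero in a free module vanishes.
\end{proof}

\subsection{Chern classes}

A class $c \in H^2(\cH_{G,x})$ gives a morphism $c : \IC_V \to \IC_V[2]$. For a coweight $\lambda$, let $c_\lambda \in H^2(BT) = \mathfrak{t}^*$ be the restriction of $c$ to the $T$-fixed point $t^\lambda$.

\begin{lemma}\label{l:chern}
Let $V$ be irreducible with lowest weight $\lambda$. If $F_G$ kills the morphism $c : \IC_V \to \IC_V[2]$, then $c_\lambda=0$.
\end{lemma}

\begin{proof}
All the constructions are \'etale local on $X$, so we may take $X = \mathbb{P}^1$. By the description of $F_G$ in \S\ref{ss:functor}, the class $c$ acts by zero on $\cW \star \IC_V$ for every Whittaker sheaf $\cW$ over the family $\{x,y\}$, $y \in X$.

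For a coweight-valued divisor $D$, let $t^D$ be the corresponding point of the Grassmannian. Fix an antidominant coweight $\mu$. The Whittaker character is trivial on the stabilizer of $t^{\mu y}$ in $\fL N^-$. So the family of $\fL N^-$-orbits through the section $y \mapsto t^{\mu y}$ carries a Whittaker sheaf of rank one. Let $\cW$ be its $*$-extension.

We compute the $!$-restriction of $\cW \star \IC_V$ along the section
\[
s : y \longmapsto t^{\mu y + \lambda x}.
\]
By base change, it is the direct image to $X$ of a $!$-tensor product of two sheaves on the space of modifications of $s(y)$ at $x$. Translation by $s(y)$ identifies each fiber of this space with $\Gr_{G,x}$. The factor coming from $\cW$ is then $*$-extended from the $\fL N^-$-orbit of $t^{-\lambda}$. The factor coming from $\IC_V$ is supported on the closure of the $\fL^+G$-orbit of $t^{-\lambda}$. Since $-\lambda$ is dominant, these two sets meet only at $t^{-\lambda}$ \cite[\S 3]{MV}.

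The tensor product is therefore supported on the section $y \mapsto t^{\mu y}$, where it is a shift of $\omega_X$. So $s^!(\cW \star \IC_V)$ is a shift of $\omega_X$. The class $c$ acts on it through its pullback along the map $X \to \cH_{G,x}$ which classifies the modification from $t^{\mu y}$ to $t^{\mu y + \lambda x}$.

This map factors through the map $B\fL^+T \to \cH_{G,x}$ defined by $t^\lambda$. The associated $T$-bundle on $X$ has as its fiber at $y$ the fiber at $x$ of the $T$-bundle $t^{\mu y}$. It is thus $\mu(\cO_X(\pm x))$. Consequently $c$ acts by
\[
\pm\langle c_\lambda,\mu\rangle \in k = H^2(\mathbb{P}^1) = \Ext^2(\omega_X,\omega_X).
\]
This number must vanish, and the antidominant coweights span $\mathfrak{t}$.
\end{proof}

\subsection{Proof of Proposition \ref{p:G}}

By \eqref{e:sym} we have $\Ext^2(\iota V,\iota k) = \Hom_{\Gv}(V,\gv)$. The image of $F_G$ in this space is a subfunctor of $V$. It therefore equals $\Hom_{\Gv}(V,\mathfrak{a})$ for a subrepresentation $\mathfrak{a} \subset \gv$. Since $F_G$ is monoidal, the image of $\Ext^2(\IC_V,\IC_W)$ has the same dimension as $(V^* \otimes \mathfrak{a} \otimes W)^{\Gv}$.

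We claim that $\mathfrak{a} = \gv$. Let $\mathfrak{z}$ be the center of $\gv$. The characters of $G$ span a subspace of $\mathfrak{t}^*$ of dimension $\dim\mathfrak{z}$. Each character $\gamma$ gives a line bundle on $\cH_{G,x}$ whose Chern class has $c_\lambda=\gamma$. The determinant line bundle of the adjoint representation has
\[
c_\lambda = \pm\sum_{\alpha} \langle\alpha,\lambda\rangle\,\alpha,
\]
the sum being over all roots. If $\lambda$ is not central, this is not in the span of the characters of $G$. So for $V$ irreducible, Lemma \ref{l:chern} gives
\[
\dim(\mathfrak{a} \otimes \End V)^{\Gv} \geq \dim\mathfrak{z},
\]
with strict inequality if $\dim V>1$.

Taking $V=k$ shows that $\mathfrak{z} \subset \mathfrak{a}$. Now take $V$ to be a simple ideal of $\gv$. If $V \not\subset \mathfrak{a}$, then $\mathfrak{a}$ is the sum of $\mathfrak{z}$ and some of the other simple ideals. Those ideals act trivially on $V$, so $(\mathfrak{a} \otimes \End V)^{\Gv} = \mathfrak{z}$. This contradicts the strict inequality, and proves the claim.

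Thus $F_G$ is surjective on $\Ext^2$ between any two representations, and it is clearly surjective on $\Ext^0$. By \eqref{e:sym}, every spectral class is a composite of classes of degrees $0$ and $2$. Hence $F_G$ is surjective on all Ext groups.

The kernel of $F_G$ is stable under composition with endomorphisms of $\IC_V$, so it is an $R$-submodule. For irreducible $V$ and $W$, Lemma \ref{l:rank} with $P=G$ shows that it is zero. \qed

\section{Full faithfulness at a point for a proper parabolic}\label{s:P}

We now deduce the parabolic analogue of Proposition \ref{p:G}.

\subsection{Statement}

\begin{proposition}\label{p:P}
The map $F : \Hom(eW',eW) \to \Hom(e'W',e'W)$ is an isomorphism for all representations $W'$ and $W$ of $\Mv$.
\end{proposition}

Define the \emph{degree} of a coweight $\nu$ to be $\sum_\alpha\langle\alpha,\nu\rangle$, summed over the roots of $N_P$. All weights of an irreducible representation $W$ of $\Mv$ have the same degree, denoted $\deg W$. The weights of $\nv$ have positive degree.

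Let $\chi$ be the character $\det(\nv^*)$ of $\Mv$, and put $W(n) = W \otimes \chi^n$. The line bundle on $\Gv/\Pv$ attached to $\chi$ is the anticanonical bundle, which is ample.

\subsection{Semi-infinite orbits}\label{ss:orbits}

We use two standard facts.

First, let $Y^d \subset Y$ be the union of the $\fL N_P$-orbits through the components of degree $d$ of $\fL^+M\backslash\fL M$. Then $\bigcup_{d' \geq d}Y^{d'}$ is closed. Let $V^d$ be the part of $V|_{\Mv}$ of degree $d$. Up to shift, the $!$-restriction of $\IC_V$ to $Y^d$ has direct image $\IC^M_{V^d}$ on $\fL^+M\backslash\fL M$ (\cite[\S 3]{MV}, \cite[\S 15]{BR}). In the coinvariant category, the $*$-extension from $Y^d$ of a sheaf depends only on this direct image. It follows that
\begin{equation}\label{e:cousin}
\IC_V \star \one \text{ has a finite filtration whose pieces are shifts of the } e(V^d).
\end{equation}
The piece with the smallest $d$ is the quotient.

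Second, let $\mathbf{I} \subset \fL^+G$ be the preimage of $P$. Then
\begin{equation}\label{e:raskin}
\pr : \DD(Y)^{\mathbf{I}} \longrightarrow \cC_x \quad \text{is an equivalence.}
\end{equation}
This is due to Raskin for $P=B$ \cite[\S 6]{R3} and to Dhillon-Lysenko in general \cite{DL}. The latter work with invariants and constructible sheaves, but the argument is the same. Namely, $\cC_x$ is the colimit of the categories of invariants for the conjugates of $\mathbf{I}$ by powers of $t^\chi$. The transition functors are convolutions with holonomic kernels, which are invertible.

\begin{lemma}\label{l:hom}
Let $W$ be an irreducible representation of $\Mv$, and let $n \gg 0$. For bounded holonomic $\cF \in \DD(Y)^{\mathbf{I}}$ with support of finite type, there is an isomorphism, natural in $\cF$ and up to a fixed shift,
\[
\Hom(\pr\cF,eW(n)) \simeq \Hom_{\DD(\cH_M)}(i^*\cF,\IC^M_{W(n)}).
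\]
Moreover, if $W'$ is irreducible and $\deg W' > \deg W$, then
\[
\Hom(eW',eW) = 0 = \Hom(e'W',e'W).
\]
\end{lemma}

\begin{proof}
For $n \gg 0$ we have $\langle\alpha,\nu\rangle \leq 0$ for all weights $\nu$ of $W(n)$ and all roots $\alpha$ of $N_P$. Then $\fL^+N_P^-$ fixes the support of $i_*\IC^M_{W(n)}$. By the Iwahori decomposition of $\mathbf{I}$, averaging this sheaf from $\fL^+M$ to $\mathbf{I}$ is the same as averaging it along $\fL^+N_P$. The latter does not change its image under $\pr$. So, up to shift,
\[
eW(n) = \pr\bigl(\Av^{\mathbf{I}}_*\, i_*\IC^M_{W(n)}\bigr).
\]
The first assertion follows from \eqref{e:raskin} by adjunction.

Twisting by $\chi^n$ is an autoequivalence of $\cC_x$. So we may compute $\Hom(eW',eW)$ by applying the first assertion to $\cF = \Av^{\mathbf{I}}_* i_*\IC^M_{W'(n)}$. This sheaf is supported on the $Y^d$ with $d \geq \deg W'(n)$. Hence $i^*\cF$ and $\IC^M_{W(n)}$ live on different connected components.

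On the spectral side, apply Proposition \ref{p:par} and compute $\Pv$-cohomology by the Chevalley complex of $\nv$. Every weight of
\[
W'^* \otimes \Sym(\gv/\nv) \otimes \wedge^\bullet\nv^* \otimes W
\]
has negative degree, so there are no $\Mv$-invariants.
\end{proof}

\subsection{Ample twists}

\begin{lemma}\label{l:ample}
Let $W$ be an irreducible representation of $\Mv$. For $n \gg 0$ and all representations $V$ of $\Gv$, the map
\[
F : \Hom(\IC_V \star \one, eW(n)) \longrightarrow \Hom(e'V,e'W(n))
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Replace $W$ by $W(n)$ with $n \gg 0$, and put $U = H^0(\Gv/\Pv,W)$. By Borel-Weil, $U$ is irreducible, and the evaluation map $\mathrm{ev} : U \to W$ identifies $W$ with the part of $U$ of smallest degree.

Apply Serre's vanishing theorem for the projective morphism $\Gv/\Pv \times \gv^* \to \gv^*$ to the structure sheaf and to the ideal sheaf of $\widetilde{\mathfrak{g}}$. It shows, for all $j$ at once, that $\Sym^j(\gv/\nv) \otimes W$ has no higher cohomology on $\Gv/\Pv$, and that the map
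\[
\Sym^j(\gv) \otimes U \longrightarrow H^0(\Gv/\Pv,\Sym^j(\gv/\nv) \otimes W)
\]
is surjective. By Proposition \ref{p:par}, this has two consequences:
\begin{enumerate}
\item[(a)] $\Ext^\bullet(e'V,e'W)$ is the space $\mathsf{E}'$ of Lemma \ref{l:rank};
\item[(b)] each of its elements equals $e'(\mathrm{ev}) \circ \ind(\res u)$ for some $u \in \Ext^\bullet_{\cA(\Gv)_x}(\iota V,\iota U)$.
\end{enumerate}

Next we lift $e'(\mathrm{ev})$. By \eqref{e:cousin} there is a map $\varpi : \IC_U \star \one \to eW[s]$, for some $s$, whose fiber is built from objects $eW'$ with $\deg W' > \deg W$. By the spectral vanishing in Lemma \ref{l:hom}, composition with $F(\varpi)$ is an isomorphism
\[
\Hom(e'W[s],e'W) \xrightarrow{\ \sim\ } \Hom(e'U,e'W).
\]
By Proposition \ref{p:par}, both $\Hom(e'W,e'W)$ and $\Hom(e'U,e'W)$ are coconnective with one-dimensional $H^0$. Hence $s=0$, and $F(\varpi)$ is a nonzero multiple of $e'(\mathrm{ev})$.

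By Proposition \ref{p:G}, every $u$ as in (b) is in the image of $F_G$. So the map in the lemma is surjective on cohomology. Its kernel is an $R$-submodule, as before. For $V$ irreducible, the cohomology of its source is a shift of $\mathsf{E}$, by Lemma \ref{l:hom}. Now Lemma \ref{l:rank} applies.
\end{proof}

\subsection{Proof of Proposition \ref{p:P}}

Let $K(c,c')$ be the cone of $\Hom(c,c') \to \Hom(Fc,Fc')$. Since $F$ is $\Rep(\Mv)$-linear, we have
\[
K(eW',eW) = K(\one,e(W'^* \otimes W)).
\]
It is therefore enough to show that $K(\one,eW)=0$ for $W$ irreducible. We use induction on $\deg W$. The case $\deg W<0$ is contained in Lemma \ref{l:hom}.

Choose $n \gg 0$ and put $V = H^0(\Gv/\Pv,\chi^n)$. Lemma \ref{l:ample} gives $K(\IC_V \star \one,eW(n))=0$. By \eqref{e:cousin}, the object $\IC_V \star \one$ is built from one shift of $e(\chi^n)$ and from shifts of objects $eW'$ with $\deg W' > \deg\chi^n$. For the latter, all constituents of $W'^* \otimes W(n)$ have degree less than $\deg W$, so $K(eW',eW(n))=0$ by induction. Hence $K(\one,eW) = K(e(\chi^n),eW(n))$ vanishes. \qed

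\section{From a point to powers of the curve}\label{s:ran}

We finish by proving Theorem \ref{t:plus}. Put $S=X^I$ and $\cR = \Rep(\Mv)_S$, and regard $e$ and $e'$ as functors on $\cR$.

\subsection{The right adjoints}

Call the right adjoint $\Psi$ of a factorization functor \emph{good} if it is left t-exact and has the following properties on bounded below objects.
\begin{enumerate}
\item[(i)] It commutes with filtered colimits of coconnective objects.
\item[(ii)] It commutes with the action of $\DD(S)^+$, and with external products over the disjoint locus.
\item[(iii)] If $\Psi(c)$ is coconnective, then so is $c$.
\end{enumerate}
A composite of good functors is good.

\begin{lemma}\label{l:good}
The functors $e^R$ and $e'^R$ are good. For $W \in \cR^{\geq 0}$, the object $e'W$ is coconnective, and the cone of $W \to e'^Re'W$ lies in degrees $\geq 1$.
\end{lemma}

\begin{proof}
We have $e^R = \sigma_M^R \circ \fr$, and $\fr$ is good by definition. The functor $\sigma_M^R$ satisfies (iii) because $\sigma_M$ is t-exact and an equivalence on hearts. Properties (i) and (ii) can be tested against the generators $\Loc(V)$. After this, $\sigma_M^R$ becomes convolution with $\sigma_M(\Loc V^*)$, followed by $!$-restriction to $B\fL^+M$ and direct image to $S$. That direct image is the totalization of the pull-push functors along $(\fL^+M)^r \to S$. These are left t-exact and satisfy (i) and (ii). On bounded below objects, only finitely many of them contribute in each degree.

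Next, $e'^R = \inv \circ \, \iota^R \circ \oblv$, where $\inv$ denotes invariants for the unipotent radical of $\Pv$. The functor $\oblv$ is clearly good. The functor $\inv$ satisfies (i) and (ii) by \S\ref{ss:rep}. Property (iii) can be checked on strata, where it says that a nonzero representation of a unipotent group has a nonzero invariant vector.

By Proposition \ref{p:ext}, we have $\iota^R\iota W = \Sym(\gv^\oplus[-2]) \otimes W$. So $\iota^R$ satisfies (i) and (ii) on objects of the form $\iota W$. By Lemma \ref{l:heart}, a bounded below object agrees, up to any given degree, with a finite extension of shifts of such objects. This gives (i) and (ii) in general. It also gives (iii), since $H^0\iota^R\iota W = W$ for $W$ in the heart.

Finally, consider the units of the three adjunctions on coconnective objects. Each has a cone in degrees $\geq 1$. For $\ind$ this is \eqref{e:pbw}, which also shows that $e'W$ is coconnective. For $\iota$ it is Proposition \ref{p:ext}. For $\inv$ it holds because $\cR^\heartsuit \to \Rep(\Pv)_S^\heartsuit$ is fully faithful.
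\end{proof}

\subsection{Comparison of the monads}

\begin{proposition}\label{p:monad}
For $W \in \cR^+$, the object $eW$ is bounded below, and the map $e^ReW \to e'^Re'W$ induced by $F$ is an isomorphism.
\end{proposition}

\begin{proof}
At a point, Propositions \ref{p:G} and \ref{p:P} show that $\Hom(\IC^M_W,\fr\one_x) = \Hom(e'W,e'k)$, and this complex is coconnective. The objects $\IC^M_W$ generate $\DD(\cH_{M,x})^{\leq 0}$ under colimits and extensions. So $\fr\one_x$ is coconnective.

In an \'etale coordinate, the spaces defining $\cC_X$ are products with $X$, so $\fr\one_X = \fr\one_x \boxtimes \omega_X$. By factorization and the Cousin filtration, $\fr\one_S$ is bounded below. The functor $\fr$ is $\cR$-linear, since it is continuous and $\DD(S)$-linear and the objects $\Loc(V)$ are dualizable. Thus
\[
\fr(eW) = \fr\one_S \star \sigma_M(W).
\]
This is bounded below, because convolution of objects in the heart is the left t-exact tensor product of $\cR$.

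Let $K(W)$ be the cone of $e^ReW \to e'^Re'W$. By Lemma \ref{l:good}, $K$ commutes with the action of $\DD(S)^+$ and with uniformly bounded below filtered colimits. It commutes with tensoring by $\Loc(V)$ by duality. Using the Cousin filtration, we may work over a stratum $Z \subset X^J$. There $\cR_Z = \Rep(\Mv^J) \otimes \DD(Z)$, so every object is a direct sum of objects $\Loc(V) \otimes \cK$. It therefore suffices to show that $K(\omega_Z)=0$. By compatibility with external products, we may take $Z=X$.

The cohomology sheaves of $e^Re(\omega_X)$ are ind-lisse, by the product decomposition above. The same holds for $e'^Re'(\omega_X)$, by \eqref{e:pbw}, Lemma \ref{l:heart}, and Proposition \ref{p:ext}. So $K(\omega_X)$ vanishes if its fiber at $x$ does. By property (ii), that fiber is the corresponding cone at $x$. It is zero by Propositions \ref{p:G} and \ref{p:P}.
\end{proof}

\subsection{Proof of Theorem \ref{t:plus}}

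Let $u$ be either $e$ or $e'$. For $W \in \cR^\heartsuit$, Lemma \ref{l:good} and Proposition \ref{p:monad} show that $uW$ is bounded below, and that $u^RuW$ is coconnective with $H^0$ equal to $W$. By (iii), $uW$ is coconnective. It is also connective, because $u^R$ is left t-exact. So $uW$ lies in the heart.

Let $c$ be a nonzero object in the heart of the target of $u$. By (iii), the object $W = H^0u^Rc$ is nonzero. The counit $uW \to c$ becomes an isomorphism after applying the left exact functor $H^0u^R$. Its kernel is therefore killed by $H^0u^R$, and so vanishes by (iii). Thus every nonzero object of the heart has a nonzero subobject of the form $uW$. By transfinite induction, the heart is generated from $u(\cR^\heartsuit)$ by extensions and filtered colimits.

It follows that $F$ takes $\cC_S^\heartsuit$ into $\cD_S^\heartsuit$. By (i) and Proposition \ref{p:monad}, it also follows that $e^Rc \to e'^RFc$ is an isomorphism for every $c \in \cC_S^\heartsuit$. In other words,
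\[
\Hom(c',c) \longrightarrow \Hom(Fc',Fc)
\]
is an isomorphism for $c' = eW$. Passing to extensions and colimits in $c'$, it is an isomorphism for all $c',c \in \cC_S^\heartsuit$.

By right completeness, each bounded below object is the colimit of its bounded truncations. If $c'$ is bounded, then $\Ext^j(c',c)$ depends only on a bounded truncation of $c$. Hence $F$ is t-exact and fully faithful on $\cC_S^+$. Its image contains $e'(\cR^\heartsuit)$, and is stable under shifts, extensions, and uniformly bounded below filtered colimits. The image is therefore all of $\cD_S^+$. This proves Theorem \ref{t:plus}, and with it Theorem \ref{t:main}. \qed

\begin{thebibliography}{GLC2}

\bibitem[ABG]{ABG} S. Arkhipov, R. Bezrukavnikov, and V. Ginzburg, \emph{Quantum groups, the loop Grassmannian, and the Springer resolution}, J. Amer. Math. Soc. \textbf{17} (2004), 595--678.

\bibitem[BD]{BD} A. Beilinson and V. Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications \textbf{51}, 2004.

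\bibitem[BF]{BF} R. Bezrukavnikov and M. Finkelberg, \emph{Equivariant Satake category and Kostant-Whittaker reduction}, Mosc. Math. J. \textbf{8} (2008), 39--72.

\bibitem[BR]{BR} P. Baumann and S. Riche, \emph{Notes on the geometric Satake equivalence}, arXiv:1703.07288.

\bibitem[CD]{CD} H. Chen and G. Dhillon, \emph{A Langlands dual realization of coherent sheaves on the nilpotent cone}, arXiv:2310.10539.

\bibitem[CR]{CR} J. Campbell and S. Raskin, \emph{Langlands duality on the Beilinson-Drinfeld Grassmannian}, arXiv:2310.19734.

\bibitem[CW]{CW} K. Chen and Z. Wang, \emph{Gross--Prasad conjecture in geometric Langlands}, arXiv:2610.36377.

\bibitem[DL]{DL} G. Dhillon and S. Lysenko, \emph{Semi-infinite parabolic IC-sheaf}, arXiv:2310.06386.

\bibitem[FG]{FG} J. Francis and D. Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. \textbf{18} (2012), 27--87.

\bibitem[FH]{FH} J. F{\ae}rgeman and A. Hayash, \emph{Parabolic geometric Eisenstein series and constant term functors}, arXiv:2507.13930.

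\bibitem[Ga]{Ga} D. Gaitsgory, \emph{The semi-infinite intersection cohomology sheaf II: the Ran space version}, arXiv:1708.07205.

\bibitem[Gi]{Gi} V. Ginzburg, \emph{Perverse sheaves on a loop group and Langlands' duality}, arXiv:alg-geom/9511007.

\bibitem[GLC2]{GLC2} D. Arinkin, D. Beraldo, J. Campbell, L. Chen, J. F{\ae}rgeman, D. Gaitsgory, K. Lin, S. Raskin, and N. Rozenblyum, \emph{Proof of the geometric Langlands conjecture II: Kac-Moody localization and the FLE}, arXiv:2405.03648.

\bibitem[GLC3]{GLC3} J. Campbell, L. Chen, J. F{\ae}rgeman, D. Gaitsgory, K. Lin, S. Raskin, and N. Rozenblyum, \emph{Proof of the geometric Langlands conjecture III: compatibility with parabolic induction}, arXiv:2409.07051.

\bibitem[GR]{GR} V. Ginzburg and S. Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu \textbf{14} (2015), 493--575.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque \textbf{101--102} (1983), 208--229.

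\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Pi]{Pi} T. Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 151--179.

\bibitem[R1]{R1} S. Raskin, \emph{Chiral categories}, preprint.

\bibitem[R2]{R2} S. Raskin, \emph{Chiral principal series categories I: finite dimensional calculations}, Adv. Math. \textbf{388} (2021).

\bibitem[R3]{R3} S. Raskin, \emph{Chiral principal series categories II: the factorizable Whittaker category}, preprint.

\bibitem[YZ]{YZ} Z. Yun and X. Zhu, \emph{Integral homology of loop groups via Langlands dual groups}, Represent. Theory \textbf{15} (2011), 347--369.

\end{thebibliography}

\end{document}
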